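\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\infty}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof at the critical threshold]
{Blow up and concentration without quantization:\\ a short proof at the critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Onsager mean field theory of a planar flow with a fixed point vortex leads to Liouville equations with the weight $(\ep_n^2+|x|^2)^{\al_n}$. Their blow up at the threshold $\al_n\to1$, beyond which concentration may fail, was classified in [D. Bartolucci, P. Cosentino, L. Wu, arXiv:2607.24346] by a separate analysis of three asymptotic regimes. We give a short proof of that theorem, profile estimate included, based on a single rescaling. The mass at the origin and the mass seen at the scale $\ep_n$ solve the same quadratic equation, and this fact replaces all the estimates for the mass outside the bubble. The same Pohozaev identity, integrated over the radius, yields the sharp Harnack type inequalities without moving planes.
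\end{abstract}

\maketitle

\section{Introduction}

In the Onsager description of two dimensional turbulence, the regularization of a fixed counter rotating vortex leads (\cite{BCW1}) to sequences $v_n\in C^2(B_1)\cap C^0(\overline B_1)$ of solutions of
\begin{equation}\label{eq}
-\Delta v_n=H_ne^{v_n}\quad\text{in }B_1\subset\R^2,\qquad
\int_{B_1}(\ep_n^2+|x|^2)^{\al_n}e^{v_n}\leq C,
\end{equation}
where, for a fixed $\sg>0$,
\begin{equation}\label{H}
H_n=(\ep_n^2+|x|^2)^{\al_n}K_n,\qquad \ep_n\to0^+,\qquad 0\leq K_n\to K\ \text{ in }C^1(\overline B_1),
\end{equation}
\begin{equation}\label{lm}
\lm_n=\int_{B_1}H_ne^{v_n}\to\lm_\ii>0,\qquad \al_n=\tfrac{\lm_n}{4\pi}\sg\to\al_\ii=\tfrac{\lm_\ii}{4\pi}\sg .
\end{equation}
We consider sequences which blow up only at the origin,
\begin{equation}\label{blow}
v_n(x_n)=\max_{\overline B_1}v_n\to+\ii,\qquad x_n\to0,\qquad \sup_{B_1\setminus B_r}v_n\leq C_r\quad\forall\, r\in(0,1),
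\end{equation}
and have bounded oscillation on the boundary,
\begin{equation}\label{osc}
\max_{\pa B_1}v_n-\min_{\pa B_1}v_n\leq\Lambda .
\end{equation}

For regular weights (\cite{bm,ls}) and for conical singularities (\cite{bt}), blow up forces the mass to concentrate and to be quantized. For \eqref{eq}, concentration may fail when $\al_\ii>1$ (\cite{llty,LT}). When $\al_\ii\leq1$ it holds, but the mass is not quantized. The profiles for $\al_\ii<1$ were described by Bartolucci, Cosentino and Wu in \cite{BCW1}, and the same authors settled the threshold case in \cite[Theorem 1.3]{BCW2}. The purpose of this note is to give a short proof of the latter result. Let $\dt_n$ be defined by
$$
\dt_n^{2(1+\al_n)}=e^{-v_n(x_n)}.
$$

\begin{theorem}\label{main}
Assume \eqref{eq}--\eqref{osc} and $\al_\ii=1$. Then, along a subsequence, exactly one of the following holds:
\begin{itemize}
\item[(a)] $\sg=\frac14$ and $\lm_\ii=16\pi$;
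\item[(b)] $\sg=\frac12$, $\lm_\ii=8\pi$, $\ep_n/\dt_n\to+\ii$ and $|x_n|/\ep_n\to0$;
\item[(c)] $\sg\in(\frac14,\frac12)$, $\lm_\ii\in(8\pi,16\pi)$, $\ep_n/\dt_n\to\ep_0\in(0,+\ii)$ and $|x_n|/\dt_n\to0$.
\end{itemize}
In case {\rm (c)}, $v_n(\dt_ny)-v_n(x_n)$ converges locally uniformly to the unique solution $\widetilde w$ of
\begin{equation}\label{planar}
\begin{cases}
-\Delta\widetilde w=K(0)(\ep_0^2+|y|^2)e^{\widetilde w}\quad\text{in }\R^2,\\[2pt]
\int_{\R^2}K(0)(\ep_0^2+|y|^2)e^{\widetilde w}\leq\lm_\ii,\qquad \max_{\R^2}\widetilde w=0.
\end{cases}
\end{equation}
The integral in \eqref{planar} equals $\lm_\ii$ and, uniformly for $x\in B_1$,
\begin{equation}\label{profile}
v_n(x)=v_n(x_n)-\frac{\lm_n}{2\pi}\log\Big(1+\frac{|x|}{\dt_n}\Big)+O(1).
\end{equation}
\end{theorem}

\begin{remark}
In case {\rm (c)}, for any fixed $R\geq1$, the function $v_n(\dt_ny)-v_n(x_n)$ thus equals $\widetilde w(y)+o(1)$ for $|y|\leq R$ and $-\frac{\lm_n}{2\pi}\log|y|+O(1)$ for $R\leq|y|<\dt_n^{-1}$. This is the form of the profile stated in \cite{BCW2}. The further assumption $\al_n\leq1$ made there is not needed.
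\end{remark}

The proof in \cite{BCW2} starts from the minimal mass and concentration theorems of \cite{BCW1} and distinguishes three regimes, according to the relative sizes of $\ep_n$, $|x_n|$ and $\dt_n$. The main difficulty is the mass outside the bubble. It is handled by a Pohozaev identity in the first regime, by a further rescaling and two sided potential estimates in the second, and by a ``Sup+CInf'' inequality with the neck analysis of \cite{ls} in the third.

Here we rescale only by $\ep_n$. Let $\beta$ be the mass which concentrates at the origin, and $\gamma$ the part of it which stays at distance $O(\ep_n)$. The only term in the Pohozaev identity which is not a function of the mass is carried by the region $|x|=O(\ep_n)$. It is therefore the same for $\beta$ and for $\gamma$, and for $\al_\ii=1$ we get
$$
\beta(16\pi-\beta)=\gamma(16\pi-\gamma).
$$
If $\beta<16\pi$, both numbers turn out to be at least $8\pi$, so they coincide. Thus we know that no mass is lost before we know anything about bubbles or their decay, and the theorem follows quickly.

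We use no result of \cite{BCW1,BCW2}. We quote two theorems, both also needed in \cite{BCW2}: the Brezis--Merle alternative for bounded weights, and the radial symmetry of the solutions of \eqref{planar}. The second one serves only to locate the maximum point of the limit and to prove its uniqueness.

Although Theorem \ref{main} does not depend on them, the sharp Harnack type inequalities of \cite[Theorem 5.1]{BCW2} follow from the same two lemmas. The three inequalities, proved there by the moving plane method of \cite{bls}, are contained in the following one.

\begin{theorem}\label{harnack}
Assume \eqref{eq}--\eqref{osc} and $\al_\ii\leq1$. Then, for $n$ large,
$$
v_n(x_n)+\inf_{B_1}v_n+4\al_n\log\max\{\ep_n,|x_n|,\dt_n\}\leq C,
$$
and in particular $\frac{1-\al_n}{1+\al_n}v_n(x_n)+\inf_{B_1}v_n\leq C$. If $K\geq a>0$ and $|\nabla K_n|\leq A$ in $B_1$, then $C$ depends only on $a$, $A$ and $\Lambda$.
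\end{theorem}

Several ideas below come from earlier work. The closest is that of Lee, Lin, Tarantello and Yang. In \cite[Section 2]{llty} they rescale by the regularization parameter, apply the Brezis--Merle alternative at that scale, and derive $\beta\geq8\pi$ from the Pohozaev identity. In \cite[Theorem 1.2]{llty} they prove that the local masses at two scales agree for collapsing singularities. The identity for $\beta$ is also the starting point of \cite[Section 3]{BCW2}. We derive it by symmetrizing the Green kernel, a device known from the Euler equation (\cite{Sch}) and used for Liouville equations by Ohtsuka and Suzuki (\cite{os}); see also \cite[Lemma 3.5]{Hy}. The proof of concentration by Fatou's lemma is that of \cite{bm,bt}. The use of the Green formula for profiles follows \cite{bclt,ChLi}, and its use for ``Sup+Inf'' inequalities follows \cite{CL,Sh}. What we add is the observation that one Pohozaev estimate with an explicit remainder, together with an elementary gradient bound, makes the division into regimes unnecessary.

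Section \ref{sec2} contains the two quoted results and the gradient bound. In section \ref{sec3} we prove the Pohozaev estimate and compare the two masses. Theorems \ref{main} and \ref{harnack} are proved in sections \ref{sec4} and \ref{sec5} respectively.

\section{Blow up analysis: preliminary results}\label{sec2}

The first result we quote is contained in \cite[Theorem 3]{bm}.

\begin{theorem}[\cite{bm}]\label{BM}
Let $-\Delta u_n=V_ne^{u_n}$ in a disk $D$, with $0\leq V_n\leq C$ and $\int_De^{u_n}\leq C$. Then, along a subsequence, either $u_n$ is locally uniformly bounded from above in $D$, or $V_ne^{u_n}$ converges in the sense of measures in $D$ to a finite sum of Dirac masses.
\end{theorem}

The second is \cite[Proposition 2.1(i)]{llty} with exponent $1$, after a dilation and the addition of a constant; see also \cite{GM}.

\begin{theorem}[\cite{GM,llty}]\label{sym}
Let $\kappa,\ep>0$ and let $-\Delta w=\kappa(\ep^2+|z|^2)e^w$ in $\R^2$, with $\int_{\R^2}\kappa(\ep^2+|z|^2)e^w<16\pi$. Then $w$ is a function of $|z|$.
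\end{theorem}

Such a solution satisfies $(rw')'<0$, so the origin is its only maximum point.

From now on we assume \eqref{eq}--\eqref{osc} and $\al_\ii\leq1$. The index $n$ is always large, and $c$, $C$ denote positive constants independent of $n$. We set
$$
f_n=H_ne^{v_n},\qquad \mu_n=f_n\mathbf 1_{B_1}\,dx,\qquad b_n=\min_{\pa B_1}v_n=\inf_{B_1}v_n .
$$
By \eqref{blow}, $b_n\leq C$ and $f_n\leq C_r$ in $B_1\setminus B_r$. The Green formula for the disk reads
\begin{equation}\label{green}
v_n(x)=b_n+h_n(x)+\frac1{2\pi}\int\log\frac1{|x-y|}\,d\mu_n(y).
\end{equation}
Here $h_n$ is the sum of a harmonic function with values in $[0,\Lambda]$ and of $\frac1{2\pi}\int\log|1-x\bar y|\,d\mu_n(y)$, in complex notation. Since $1-|x||y|\leq|1-x\bar y|\leq2$, the bounds on $f_n$ give
\begin{equation}\label{hn}
|h_n|\leq C\ \text{ in }B_1,\qquad |\nabla h_n|\leq C(\Lambda+\lm_n)\ \text{ in }B_{1/2},\qquad v_n\leq b_n+C_r\ \text{ in }B_1\setminus B_r .
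\end{equation}
Finally, we define $y_n$ and $\rho_n>0$ by
$$
f_n(y_n)=\max_{\overline B_1}f_n=\rho_n^{-2}.
$$

\begin{lemma}\label{min}
We have $\rho_n\to0$, $y_n\to0$ and
\begin{equation}\label{grad}
\int\frac{d\mu_n(y)}{|x-y|}\leq\frac C{\rho_n}\quad\text{for }x\in\R^2,\qquad |\nabla v_n|\leq\frac C{\rho_n}\quad\text{in }B_{1/2}.
\end{equation}
Moreover, $K(0)>0$ and
\begin{equation}\label{minmass}
\mu_n(B_{\rho_n}(y_n))\geq c .
\end{equation}
\end{lemma}

\begin{proof}
If $f_n$ were bounded along a subsequence, then $v_n$ would be bounded from above by \eqref{green}. Hence $\rho_n\to0$, and $y_n\to0$ by \eqref{blow}. Splitting the integral in \eqref{grad} at $|x-y|=\rho_n$, we bound it by $(2\pi+\lm_n)/\rho_n$. The gradient bound then follows from \eqref{green} and \eqref{hn}.

Consequently $v_n\geq v_n(y_n)-C$ in $D_n=B_{\rho_n}(y_n)$. Since $|x|\geq|y_n|$ in at least half of $D_n$,
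$$
K_n(y_n)\int_{D_n}(\ep_n^2+|x|^2)^{\al_n}e^{v_n}\geq e^{-C}f_n(y_n)\frac{\pi\rho_n^2}2=\frac\pi2e^{-C}.
$$
The integral is bounded by \eqref{eq}, so $K(0)=\lim K_n(y_n)>0$. Thus $K_n\geq\frac12K_n(y_n)$ in $D_n$, and the same inequality gives \eqref{minmass}.
\end{proof}

We fix $a>0$ and $r_0\in(0,\frac18]$ such that $K\geq a$ in $B_{4r_0}$.

\section{The Pohozaev identity at two scales}\label{sec3}

The remainder in the Pohozaev identity on $B_t(p)$ will be measured by
$$
E_n(p,t)=t+\int_{|y-p|\geq t}\frac t{|y-p|}\,d\mu_n(y).
$$
Mass at a distance from $p$ much larger than $t$ contributes little to $E_n$, however it is distributed. This is why no decay estimate will be needed to compare the two masses.

\begin{lemma}\label{poho}
Let $|p|\leq r_0$, $0<t\leq r_0$ and $m=\mu_n(B_t(p))$. If $p=0$, then
\begin{equation}\label{P0}
m\big(8\pi(1+\al_n)-m\big)=8\pi\al_n\int_{B_t}\frac{\ep_n^2}{\ep_n^2+|x|^2}\,d\mu_n+O\big(E_n(0,t)\big).
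\end{equation}
If $4t\leq\ell:=(\ep_n^2+|p|^2)^{1/2}$, then
\begin{equation}\label{P1}
m(8\pi-m)=O\big(E_n(p,t)+t/\ell\big).
\end{equation}
The implied constants do not depend on $n$, $p$, $t$.
\end{lemma}

\begin{proof}
Write $B=B_t(p)$ and $E=E_n(p,t)$. Fix $\chi\in C_c^\ii(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_1$, and let $X(x)=\chi(\frac{x-p}t)(x-p)$. Then $|X|\leq2t$ and $|DX|\leq C$. On the support of $X$, \eqref{green} and \eqref{hn} give
$$
\nabla\log f_n(x)=\frac{2\al_nx}{\ep_n^2+|x|^2}-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\,d\mu_n(y)+O(1).
$$
We insert this in $\int\operatorname{div}(f_nX)=0$ and symmetrize the double integral, obtaining
\begin{equation}\label{symm}
\int\Big(\operatorname{div}X+\frac{2\al_n\,x\cdot X}{\ep_n^2+|x|^2}\Big)d\mu_n=\frac1{4\pi}\iint k\,d\mu_n\,d\mu_n+O(t),
\end{equation}
where
$$
k(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
$$

Clearly $k=1$ in $B\times B$. If $y\notin B$, then $|k(x,y)|\leq Ct/|y-p|$ for every $x$. For $|y-p|\leq4t$ this follows from $|DX|\leq C$. For $|y-p|>4t$, $k$ vanishes unless $|x-p|\leq2t$, and then $|k|\leq2t/|x-y|\leq4t/|y-p|$. Since $k$ is symmetric, the double integral equals $m^2+O(E)$.

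Next, $\operatorname{div}X=2$ in $B$ and $\mu_n(B_{2t}(p)\setminus B)\leq2E$. Therefore \eqref{symm} becomes
$$
m(m-8\pi)=8\pi\al_n\int\frac{x\cdot X}{\ep_n^2+|x|^2}\,d\mu_n+O(E).
$$
If $p=0$, the integrand lies in $[0,1]$, vanishes outside $B_{2t}$ and equals $1-\frac{\ep_n^2}{\ep_n^2+|x|^2}$ in $B_t$. This gives \eqref{P0}. If $4t\leq\ell$, then $(\ep_n^2+|x|^2)^{1/2}\geq\ell/2$ in $B_{2t}(p)$, so the integrand is at most $4t/\ell$ in modulus. This gives \eqref{P1}.
\end{proof}

Our only rescaling is
$$
w_n(z)=v_n(\ep_nz)+2(1+\al_n)\log\ep_n,\qquad |z|<1/\ep_n,
$$
which satisfies
\begin{equation}\label{wn}
-\Delta w_n=g_n:=(1+|z|^2)^{\al_n}K_n(\ep_nz)e^{w_n}=\ep_n^2f_n(\ep_nz),\qquad \int_{B_{1/\ep_n}}e^{w_n}\leq C,
\end{equation}
\begin{equation}\label{max}
\sup w_n=w_n\Big(\frac{x_n}{\ep_n}\Big)=2(1+\al_n)\log\frac{\ep_n}{\dt_n},\qquad \sup g_n=\Big(\frac{\ep_n}{\rho_n}\Big)^2 .
\end{equation}
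Let $\nu_n=g_n\mathbf 1_{B_{1/\ep_n}}dz$, which is the image of $\mu_n$ under $x\mapsto x/\ep_n$. Passing to a subsequence, we assume that
$$
\mu_n\rightharpoonup\mu,\qquad\nu_n\rightharpoonup\nu
$$
against continuous functions on $\R^2$ which vanish at infinity. A priori, part of the mass of $\nu_n$ could escape to infinity.

\begin{proposition}\label{mass}
The following facts hold.
\begin{itemize}
\item[(i)] $\mu=\lm_\ii\dt_{x=0}$ and $8\pi\leq\lm_\ii\leq8\pi(1+\al_\ii)$.
\item[(ii)] If $\lm_\ii<8\pi(1+\al_\ii)$, then $\nu(\R^2)=\lm_\ii$, and hence
\begin{equation}\label{tight}
\lim_{R\to+\ii}\limsup_{n\to+\ii}\nu_n(\R^2\setminus B_R)=0 .
\end{equation}
If $\lm_\ii=8\pi$, then $\nu=8\pi\dt_{z=0}$.
\item[(iii)] Every atom of $\nu$ has mass $8\pi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let
$$
\beta=\mu(\{0\}),\quad\gamma=\nu(\R^2),\quad J=\int\frac{d\nu}{1+|z|^2},\quad Q(m)=m\big(8\pi(1+\al_\ii)-m\big).
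$$
In the limits below we use only circles which are not charged by the limit measure. This excludes countably many radii.

First fix $t$ in \eqref{P0} and let $n\to+\ii$. The integral equals $\int(1+|z|^2)^{-1}d\nu_n+O(\ep_n^2/t^2)$, so it tends to $J$. The remainder $E_n(0,t)$ tends to $t+\int_{|y|\geq t}\frac t{|y|}\,d\mu$, which vanishes as $t\to0$ by dominated convergence.

Next take $t=R\ep_n$ in \eqref{P0} and let $n\to+\ii$. Now $m\to\nu(B_R)$ and the integral tends to $\int_{B_R}(1+|z|^2)^{-1}d\nu$. The remainder tends to $\int_{|z|\geq R}\frac R{|z|}\,d\nu\leq\nu(\R^2\setminus B_R)$, which vanishes as $R\to+\ii$.

In both cases the integral in \eqref{P0} lies between $0$ and $m$. We conclude that
\begin{equation}\label{key}
Q(\beta)=8\pi\al_\ii J=Q(\gamma),\qquad 0\leq J\leq\min\{\beta,\gamma\}.
\end{equation}
Thus $0\leq Q(m)\leq8\pi\al_\ii m$ for $m\in\{\beta,\gamma\}$, which means that
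\begin{equation}\label{range}
\beta,\gamma\in\{0\}\cup[8\pi,8\pi(1+\al_\ii)].
\end{equation}

(i) By \eqref{minmass} we have $\beta>0$, whence $\beta\geq8\pi$. The kernel $\log\frac2{|x-y|}$ is positive in $B_1\times B_1$ and is at least $\log\frac1{|x|}$ when $|y|<|x|$. So \eqref{green} gives
$$
v_n(x)\geq b_n-C+\frac{\mu_n(B_{|x|})}{2\pi}\log\frac1{|x|},\qquad 0<|x|<1,
$$
where $\liminf\mu_n(B_{|x|})\geq\beta\geq8\pi$. If $b_n$ were bounded from below along a subsequence, Fatou's lemma and \eqref{eq} would give $\int_{B_1}|x|^{2\al_\ii-4}<+\ii$, which is false for $\al_\ii\leq1$. Hence $b_n\to-\ii$. By \eqref{hn}, $f_n\to0$ uniformly in each $B_1\setminus B_r$. Therefore $\beta=\lm_\ii$, and (i) follows from \eqref{range}.

(ii) Here $Q(\gamma)=Q(\beta)>0$, so $\gamma\neq0$, and $\gamma\geq8\pi$ by \eqref{range}. Since $\al_\ii\leq1$, $Q$ is strictly decreasing in $[8\pi,+\ii)$. Hence $\gamma=\beta=\lm_\ii$. If $\lm_\ii=8\pi$, then \eqref{key} gives $J=8\pi=\nu(\R^2)$, so $\nu$ is supported at $z=0$.

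(iii) Given $q\in\R^2$, use \eqref{P1} with $p=\ep_nq$ and $t=\ep_ns$, where $s\leq\frac14$. As $n\to+\ii$ we get
$$
\nu(B_s(q))\,\big|8\pi-\nu(B_s(q))\big|\leq Cs+C\int_{|z-q|\geq s}\frac s{|z-q|}\,d\nu .
$$
The right hand side vanishes as $s\to0$, so $\nu(\{q\})\in\{0,8\pi\}$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec4}

Since $\al_\ii=1$, we have $\sg=4\pi/\lm_\ii$, and $8\pi\leq\lm_\ii\leq16\pi$ by Proposition \ref{mass}. If $\lm_\ii=16\pi$ we are in case (a). We may thus assume $\lm_\ii<16\pi$, so that $\nu(\R^2)=\lm_\ii$ and \eqref{tight} holds.

By \eqref{minmass}, the disk with center $y_n/\ep_n$ and radius $\rho_n/\ep_n$ has $\nu_n$-mass at least $c$. In view of \eqref{tight} it follows that, along any subsequence,
\begin{equation}\label{atom}
\text{if }\ \frac{\rho_n}{\ep_n}\to0,\ \text{ then }\ \frac{y_n}{\ep_n}\ \text{ is bounded and its limit points are atoms of }\nu .
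\end{equation}

\subsection{The case $\lm_\ii=8\pi$}
Since $\nu=8\pi\dt_{z=0}$, neither $\sup w_n$ nor $\sup g_n$ is bounded from above along any subsequence. By \eqref{max}, $\ep_n/\dt_n\to+\ii$ and $\rho_n/\ep_n\to0$. Then $y_n/\ep_n\to0$ by \eqref{atom}. From $f_n(x_n)\leq f_n(y_n)$ and $v_n(x_n)\geq v_n(y_n)$ we get $H_n(x_n)\leq H_n(y_n)$, that is,
$$
\Big(1+\frac{|x_n|^2}{\ep_n^2}\Big)^{\al_n}\leq\frac{K_n(y_n)}{K_n(x_n)}\Big(1+\frac{|y_n|^2}{\ep_n^2}\Big)^{\al_n}\to1 .
$$
Hence $|x_n|/\ep_n\to0$, and (b) holds.

\subsection{The case $8\pi<\lm_\ii<16\pi$}
We divide the proof of (c) into three steps.

\smallskip
\noindent{\it Step 1: compactness.}
The measure $\nu$ has no atoms. Otherwise Theorem \ref{BM}, applied to \eqref{wn} in arbitrarily large disks, would show that $\nu$ is purely atomic. By Proposition \ref{mass}(iii), $\lm_\ii=\nu(\R^2)$ would then be a multiple of $8\pi$.

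It follows from \eqref{atom} that $\ep_n\leq C\rho_n$, and \eqref{max} and \eqref{grad} give
\begin{equation}\label{bounds}
g_n\leq C,\qquad\int\frac{d\nu_n(\zeta)}{|z-\zeta|}\leq C\ \text{ for }z\in\R^2,\qquad|\nabla w_n|\leq C\ \text{ in }B_{1/(2\ep_n)} .
\end{equation}
The sequence $w_n(0)$ is bounded from above, because $g_n(0)\leq C$ and $K(0)>0$. It is bounded from below, because otherwise the gradient bound would give $\nu=0$. So, along a subsequence, $w_n\to w$ locally uniformly, where
$$
-\Delta w=K(0)(1+|z|^2)e^w\ \text{ in }\R^2,\qquad\int_{\R^2}K(0)(1+|z|^2)e^w=\nu(\R^2)=\lm_\ii .
$$

\smallskip
\noindent{\it Step 2: the profile.}
We claim that
\begin{equation}\label{wprofile}
w_n(z)=-\frac{\lm_n}{2\pi}\log(1+|z|)+O(1),\qquad|z|<1/\ep_n .
\end{equation}
Subtracting \eqref{green} at $0$ from \eqref{green} at $\ep_nz$, we find
$$
w_n(z)=\frac1{2\pi}\int\log\frac{|\zeta|}{|z-\zeta|}\,d\nu_n(\zeta)+O(1).
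$$
Since $0\leq\log(1+s)-\log s\leq1/s$, the second bound in \eqref{bounds} allows us to replace $|\zeta|$ by $1+|\zeta|$ and $|z-\zeta|$ by $1+|z-\zeta|$. Thus
$$
w_n(z)+\frac{\lm_n}{2\pi}\log(1+|z|)=\frac1{2\pi}\int\log\frac{(1+|z|)(1+|\zeta|)}{1+|z-\zeta|}\,d\nu_n(\zeta)+O(1).
$$
By the triangle inequality, the last fraction lies between $1$ and $(1+\min\{|z|,|\zeta|\})^2$. Hence
\begin{equation}\label{two}
-C\leq w_n(z)+\frac{\lm_n}{2\pi}\log(1+|z|)\leq C+\frac1\pi\int\log\big(1+\min\{|z|,|\zeta|\}\big)\,d\nu_n(\zeta).
\end{equation}

Write $\frac{\lm_\ii}{2\pi}=4+3\eta$, with $\eta>0$. By \eqref{tight} we can fix $R$ such that $\nu_n(\R^2\setminus B_R)\leq\pi\eta$. The right hand side of \eqref{two} is then at most $C+\eta\log(1+|z|)$, so that
$$
g_n(z)\leq C(1+|z|)^{2\al_n-\frac{\lm_n}{2\pi}+\eta}\leq C(1+|z|)^{-2-\eta}.
$$
Therefore $\int\log(1+|\zeta|)\,d\nu_n\leq C$. So the right hand side of \eqref{two} is in fact bounded, which proves \eqref{wprofile}.

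\smallskip
\noindent{\it Step 3: conclusion.}
By \eqref{wprofile}, the maximum points $x_n/\ep_n$ of $w_n$ are bounded. Each of their limit points maximizes $w$, so $x_n/\ep_n\to0$ by Theorem \ref{sym}. Then \eqref{max} gives
$$
\frac{\ep_n}{\dt_n}\to\ep_0:=e^{w(0)/4}\in(0,+\ii),\qquad\text{and hence}\qquad\frac{|x_n|}{\dt_n}\to0 .
$$
Since $v_n(x)-v_n(x_n)=w_n(x/\ep_n)-w_n(x_n/\ep_n)$, the estimate \eqref{profile} follows from \eqref{wprofile}. For the same reason, locally uniformly,
$$
v_n(\dt_ny)-v_n(x_n)\to\widetilde w(y):=w(y/\ep_0)-w(0).
$$
This function solves \eqref{planar} and has mass $\lm_\ii$. Finally, by Theorem \ref{sym} every solution of \eqref{planar} is radial, with $\widetilde w(0)=\widetilde w'(0)=0$, and these initial data determine the solution of the radial equation. This completes the proof of Theorem \ref{main}.\qed

\section{Sharp Harnack-type inequalities: the proof of Theorem \ref{harnack}}\label{sec5}

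We use the fact that the remainder in Lemma \ref{poho} is integrable over all scales. Indeed, by Fubini's theorem,
\begin{equation}\label{Eint}
\int_0^1E_n(p,t)\,\frac{dt}t\leq1+\lm_n .
\end{equation}
Let $m(t)=\mu_n(B_t(y_n))$ and $\ell=(\ep_n^2+|y_n|^2)^{1/2}$. If $\rho_n\leq t\leq\ell/4$, then $m(t)\geq c$ by \eqref{minmass}, and \eqref{P1} gives
$$
m(t)\geq8\pi-C\big(E_n(y_n,t)+t/\ell\big).
$$
If $2(\ell+\rho_n)\leq t\leq r_0$, then $B_{\rho_n}(y_n)\subset B_{t/2}\subset B_t(y_n)$. We apply \eqref{P0} in $B_{t/2}$, bound the integral there by $\mu_n(B_{t/2})$, and divide by $\mu_n(B_{t/2})\geq c$. This gives
$$
m(t)\geq\mu_n(B_{t/2})\geq8\pi-CE_n(0,t/2).
$$
The remaining $t\in[\rho_n,r_0]$ lie in $[s,10s]$, where $s=\max\{\rho_n,\ell/4\}$. Hence, by the Green formula at the center of $B_{r_0}(y_n)$ and by \eqref{Eint},
\begin{equation}\label{lower}
v_n(x_n)-b_n\geq v_n(y_n)-\frac1{2\pi r_0}\int_{\pa B_{r_0}(y_n)}v_n=\frac1{2\pi}\int_0^{r_0}m(t)\,\frac{dt}t\geq2\log\rho_n^{-2}-C .
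\end{equation}

Now choose $x_n'$ with $|x_n'-x_n|=\rho_n$ and $|x_n'|=|x_n|+\rho_n$. By \eqref{grad}, $v_n(x_n')\geq v_n(x_n)-C$, so
$$
\rho_n^{-2}\geq f_n(x_n')\geq c\max\{\ep_n,|x_n|,\rho_n\}^{2\al_n}e^{v_n(x_n)} .
$$
In particular $\rho_n\leq C\dt_n$, so that $\rho_n^{-2}\geq c\,\dt_n^{-2}=c\,\dt_n^{2\al_n}e^{v_n(x_n)}$ as well. Altogether,
$$
\log\rho_n^{-2}\geq v_n(x_n)+2\al_n\log\max\{\ep_n,|x_n|,\dt_n\}-C .
$$
Inserting this in \eqref{lower} proves the first inequality of the theorem. The second follows because $4\al_n\log\dt_n=-\frac{2\al_n}{1+\al_n}v_n(x_n)$.

If $K\geq a$ and $|\nabla K_n|\leq A$ in $B_1$, we may take $r_0=\frac18$. For $n$ large, the constants in Lemmas \ref{min} and \ref{poho}, and hence those in this section, depend only on $a$, $A$, $\Lambda$ and on upper bounds for $\al_n$ and $\lm_n$. Eventually $\al_n\leq2$ and, by Proposition \ref{mass}(i), $\lm_n\leq17\pi$. This gives the last assertion.\qed

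\end{document}
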